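\documentclass[letterpaper,USenglish]{lipics}

\title{Grouped Factors and Subword Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Grouped Factors}
\authorrunning{}

\begin{document}

\maketitle

\begin{abstract}
An infinite word has grouped factors, in the sense of Cassaigne, if for every
$n$ some factor contains each length-$n$ factor exactly once. We show that such
a word is ultimately periodic, or has subword complexity $n+c$ for all large
$n$, or has subword complexity asymptotic to $ck^n$ for an integer $k \geq 2$.
This answers in the negative the question of whether intermediate complexity
is possible. Over two letters, it gives a complete description of the words
that have the property for all large $n$. We also show that if a bounded number
of factors is allowed in place of one, then all words of linear complexity
qualify, but still no word of intermediate complexity does.
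\end{abstract}

\section{Introduction}

Throughout, ${\bf x} = a_0 a_1 a_2 \cdots$ is an infinite word over an alphabet
of $\sigma$ letters. Positions in words are numbered from $0$, and
${\bf x}[i..j]$ stands for $a_i \cdots a_j$. We write $L$ for the set of finite
factors of $\bf x$, and $L_n$ for the set of those of length $n$. The
{\it subword complexity\/} of $\bf x$ is $\rho(n) = |L_n|$, and its first
difference is $s(n) = \rho(n+1) - \rho(n)$. Since
$\rho(m+n) \leq \rho(m)\rho(n)$, the {\it growth rate\/}
$$ \alpha = \lim_{n \rightarrow \infty} \rho(n)^{1/n} $$
exists, and $\rho(n) \geq \alpha^n$ for all $n$. The word $\bf x$ is
{\it recurrent\/} if each of its factors occurs infinitely often. By the
Morse--Hedlund theorem \cite{MH}, $s(n) = 0$ for all large $n$ if $\bf x$ is
ultimately periodic, and $s(n) \geq 1$ for all $n$ otherwise.

A word containing every element of $L_n$ has length at least $\rho(n)+n-1$,
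with equality exactly when its length-$n$ factors are the elements of $L_n$,
each occurring once. Cassaigne \cite{Ca97} said that $\bf x$ has
{\it grouped factors\/} if, for every $n \geq 1$, this bound is attained by a
factor of $\bf x$. For example, the Fibonacci word $0100101001001 \cdots$ has
five factors of length $4$, and its prefix $01001010$ lists each of them once.
The known aperiodic words with grouped factors are of two very different kinds
\cite{Ca97,Be}:
\begin{itemize}
\itemindent 10pt
\item[(a)] the Sturmian words, and certain other words of complexity $n+c$ for
large $n$;
\item[(b)] words of complexity $k^n$, obtained by concatenating de Bruijn words.
\end{itemize}
The classical argument for the existence of de Bruijn words \cite{dB} gives a
little more than (b).

\begin{theorem}
For all integers $k \geq 2$ and $c \geq 1$ there is a word with grouped factors
and with $\rho(n) = ck^n$ for $n \geq 1$.
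\label{examples}
\end{theorem}

\begin{proof}
Take a directed cycle on $c$ vertices and replace each edge by $k$ parallel
edges. Use the edges as letters, and let $\bf x$ be an infinite path that
contains every finite path. Then $\rho(n) = ck^n$. For $n = 1$, an Eulerian
circuit is the required factor. For $n \geq 2$, form the graph with vertex set
$L_{n-1}$ in which each element of $L_n$ is an edge from its prefix to its
suffix. This graph is strongly connected, and all indegrees and outdegrees equal
$k$. An Eulerian circuit in it spells a path of the original graph, and hence a
factor of $\bf x$.
\end{proof}

It is natural to ask whether anything lies between the two kinds: can a word with
grouped factors have complexity that is more than linear but less than
exponential? As far as we know, this has been open since Cassaigne's paper; see
also Berstel's survey \cite{Be}. We show that the answer is no. In fact,
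complexities such as $2n$ or $(3/2)^n$ are impossible as well.

It is convenient to work with a more general notion. An {\it $n$-grouping\/}
is a list of factors of $\bf x$, each of length at least $n$, in which every
element of $L_n$ has exactly one occurrence in all. Let $g(n)$ be the least
number of members of an $n$-grouping. Thus $\bf x$ has grouped factors if and
only if $g(n) = 1$ for all $n \geq 1$. Our main result is the following.

\begin{theorem}
Suppose $g(n) = 1$ for all large $n$. Then exactly one of the following holds:
\begin{itemize}
\itemindent 10pt
\item[(a)] $\bf x$ is ultimately periodic;
\item[(b)] $\bf x$ is recurrent, and $\rho(n) = n + c$ for a constant $c$ and
all large $n$;
\item[(c)] $\rho(n) \sim c k^n$ for an integer $k \geq 2$ and a constant
$c \geq 1$.
\end{itemize}
Conversely, if (a) or (b) holds, then $g(n) = 1$ for all large $n$.
\label{main}
\end{theorem}

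The proof rests on three results about $g$ that hold for much larger classes of
words:
\begin{itemize}
\item if $\alpha < 2$, then $s(n)$ is at most a constant times the largest value
of $g$ near $n$ (Corollary~\ref{below});
\item if $g$ grows at an exponential rate smaller than $\alpha$, then $\alpha$ is
an integer (Theorem~\ref{expo});
\item if $\rho(n) = O(n)$, then $g(n+1)$ is given by an exact formula for almost
all $n$ (Theorem~\ref{linear}).
\end{itemize}

We remark that the members of a grouping must be factors of $\bf x$. If arbitrary
words with the right length-$n$ factors are allowed, the problem becomes that of
splitting a graph into the fewest trails, which has been studied in
bioinformatics \cite{SA}. Our proofs make essential use of the stronger
requirement.

\section{Groupings}

Go\v{c}, Schaeffer, and Shallit \cite{GSS} call the leftmost occurrence of a
factor {\it novel}. They proved that the starting positions of the novel
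occurrences of length $n+1$ form at most $s(n)+1$ blocks of consecutive integers.
A block $[i,j]$ gives the factor ${\bf x}[i..j+n]$, and these factors together
form an $(n+1)$-grouping. This is part (a) of the next lemma. We include a proof,
since part (b) is obtained by modifying it.

For $w \in L$, let $r(w)$ be the number of letters $a$ with $wa \in L$, and let
$\ell(w)$ be the number of letters $a$ with $aw \in L$. We always have
$r(w) \geq 1$, while $\ell(w) = 0$ is possible only for a prefix of $\bf x$.
Moreover,
\begin{equation}
s(n) = \sum_{w \in L_n} (r(w) - 1) = \sum_{w \in L_n} (\ell(w) - 1).
\label{diff}
\end{equation}
The factor $w$ is {\it right special\/} if $r(w) \geq 2$, {\it left special\/} if
$\ell(w) \geq 2$, and {\it bispecial\/} if it is both. Deleting letters from the
left of $w$ cannot decrease $r(w)$, and deleting letters from the right cannot
decrease $\ell(w)$.

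\begin{lemma}
Let $n \geq 0$. Then
\begin{itemize}
\itemindent 10pt
\item[(a)] $g(n+1) \leq s(n)+1$;
\item[(b)] $g(n+1) \leq s(n)$, if $\bf x$ is recurrent and $s(n) \geq 1$.
\end{itemize}
\label{upper}
\end{lemma}

\begin{proof}
(a) Call $wa \in L_{n+1}$ {\it late\/} if the first occurrence of $w$ in $\bf x$
is not followed by $a$. By (\ref{diff}) there are $s(n)$ late words. Suppose a
block other than the first begins at position $i$, with the word $wa$. The factor
of length $n+1$ at position $i-1$ has occurred before, so $w$ occurs at a position
smaller than $i$. As $wa$ is novel at $i$, it is late. Distinct blocks begin with
distinct words, and the bound follows.

(b) Choose positions $i < j$ at which the same length-$n$ factor $w$ occurs
followed by different letters, with $j-i$ as small as possible. Then equal
length-$n$ factors at distance less than $j-i$ are followed by equal letters.

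Suppose two positions in $[i,j]$, at distance $d$ with $0 < d < j-i$, carry the
same length-$n$ factor. This agreement propagates to the right, so $w$ also occurs
at $j-d$. The letter following that occurrence must equal both the letter
following $w$ at $i$ and the letter following $w$ at $j$, which is impossible.
It follows that the factors of length $n+1$ at positions $i, \ldots, j$ are
distinct.

Now apply the proof of (a) to the suffix of $\bf x$ starting at $i$, which has the
same factors as $\bf x$. The word at position $j$ is late, but it lies inside the
first block and so begins no block. This saves one block.
\end{proof}

In the other direction, we have the usual degree count for trails in a graph.

\begin{lemma}
Fix an $(n+1)$-grouping and let $w \in L_n$. Then $r(w) - \ell(w)$ equals the
number of members beginning with $w$, minus the number of members ending with $w$.
In particular, at most $g(n+1)$ words $w \in L_n$ satisfy $\ell(w) > r(w)$, and at
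most $g(n+1)$ satisfy $r(w) > \ell(w)$.
\label{balance}
\end{lemma}

\begin{proof}
Among the occurrences of $w$ in the members, exactly $r(w)$ are followed by a
letter, and exactly $\ell(w)$ are preceded by one.
\end{proof}

\begin{example}
The Thue--Morse word $0110100110010110 \cdots$ has six factors of length $3$, and
its prefix $01101001$ lists each once. So $g(3) = 1$. However, the factors $001$
and $110$ both have $r = 2$ and $\ell = 1$, so $g(4) \geq 2$.
\end{example}

\section{Faithful extensions}

In this section we bound, in terms of $g$, the number of factors that have more
right extensions than the growth rate would suggest. Fix an integer $k \geq 1$
with $\alpha < k+1$, and then an integer $B \geq 2$ with
\begin{equation}
\rho(B) \leq (k+1)^{B-1}.
\label{choice}
\end{equation}
For $w \in L$, put
$$ F(w) = \{ z \ : \ |z| \leq B \text{ and } wz \in L \}. $$
If $aw \in L$, then $F(aw) \subseteq F(w)$. We say the extension of $w$ to $aw$
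is {\it faithful\/} if $F(aw) = F(w)$. A faithful extension does not change the
value of $r$.

The main observation (Lemma~\ref{tree}) is that a typical factor with more than
$k$ right extensions cannot admit $k$ faithful extensions at each of $B$
successive steps. First we say what ``typical'' means. For each $m$, fix an
$m$-grouping ${\cal G}_m$ with $g(m)$ members. Call $u \in L_n$
{\it exceptional\/} if $n = 0$, or if
\begin{itemize}
\itemindent 10pt
\item[(i)] $u$ is a factor of some $w \in L$ with $|w| \leq n+2B$ and
$\ell(w) > r(w)$; or
\item[(ii)] $u$ is a factor of the length-$(n+B)$ prefix of a member of
${\cal G}_{n+B}$.
\end{itemize}
Put
$$ G(n) = \max \{ g(m) \ : \ n < m \leq n+2B+1 \}. $$
By Lemma~\ref{balance}, at most $(2B+1)^2 G(n)$ words of length $n$ satisfy (i).
At most $(B+1) G(n)$ satisfy (ii). So at most $(2B+2)^2 G(n)$ words of length $n$
are exceptional.

\begin{lemma}
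A factor $u$ that is not exceptional has at most $k$ faithful extensions.
\label{fewer}
\end{lemma}

\begin{proof}
Suppose it has $k+1$. Then for every $z \in F(u)$ we have $\ell(uz) \geq k+1$, and
hence $r(uz) \geq k+1$, because (i) fails. So $F(u)$ contains at least $(k+1)^B$
words of length $B$. All of them are factors of $\bf x$, contrary to
(\ref{choice}).
\end{proof}

A {\it full tree\/} at $u$ is a sequence of sets $Y_0, Y_1, \ldots, Y_B$ with the
following properties. The set $Y_0$ consists of the empty word. The set $Y_{i+1}$
is obtained by choosing, for each $y \in Y_i$, exactly $k$ letters $a$ such that
the extension of $yu$ to $ayu$ is faithful, and collecting the words $ay$. Thus
$|Y_i| = k^i$, and
\begin{equation}
yuz \in L \quad \text{for all } y \in Y_0 \cup \cdots \cup Y_B
\text{ and } z \in F(u).
\label{product}
\end{equation}

\begin{lemma}
If $u$ is not exceptional and $r(u) \geq k+1$, then there is no full tree at $u$.
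\label{tree}
\end{lemma}

\begin{proof}
Suppose there is one, and let $n = |u|$. Let $Z_j$ be the set of words of length
$j$ in $F(u)$. Since (i) fails, all the words in (\ref{product}) satisfy
$\ell \leq r$. In particular, $r(uz) \geq \ell(uz) \geq k$ for all $z \in F(u)$.
Call $z$ {\it poor\/} if $r(uz) = k$. We claim that for $1 \leq j < B$ the set
$Z_j$ contains at most $k^j$ poor words.

To see this, let $z \in Z_j$ be poor, and let $y \in Y_i$ with $i < B$. Then
$$ \ell(yuz) \leq r(yuz) \leq r(uz) = k. $$
By (\ref{product}), the $k$ letters $a$ with $ay \in Y_{i+1}$ satisfy
$ayuz \in L$. So these are the only letters that can precede $yuz$. Applying this
$j$ times, we get
\begin{equation}
y \in Y_{B-j}, \quad |y'| = j, \quad y'yuz \in L
\quad \Longrightarrow \quad y'y \in Y_B.
\label{forced}
\end{equation}

Now let $y \in Y_{B-j}$. The factor $yuz$ has length $n+B$, so it has exactly one
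occurrence in ${\cal G}_{n+B}$, say in the member $h$. At least $j$ letters of $h$
precede this occurrence, for otherwise $u$ would satisfy (ii). Let $y'$ consist of
the $j$ letters immediately preceding it. Because $h$ is a factor of $\bf x$, so
is $y'yuz$, and (\ref{forced}) gives $y'y \in Y_B$.

The map $(y,z) \mapsto y'y$ is injective. Indeed, $y$ is a suffix of $y'y$ of known
length. Also $y'yu$ has length $n+B$, so it occurs only once in ${\cal G}_{n+B}$,
and $z$ consists of the $j$ letters following that occurrence. Hence $k^{B-j}$
times the number of poor words in $Z_j$ is at most $k^B$. This proves the claim.

For $1 \leq j < B$ we therefore have
$$ |Z_{j+1}| = \sum_{z \in Z_j} r(uz) \geq (k+1) |Z_j| - k^j, $$
which can be rewritten as
$$ |Z_{j+1}| - k^{j+1} \geq (k+1) \left( |Z_j| - k^j \right). $$
As $|Z_1| - k = r(u) - k \geq 1$, we obtain
$\rho(B) \geq |Z_B| \geq k^B + (k+1)^{B-1}$. This contradicts (\ref{choice}).
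\end{proof}

Let $\mu_k(n)$ denote the number of $w \in L_n$ with $r(w) \geq k+1$.

\begin{theorem}
Suppose $\alpha < k+1$, and let $B$ and $G$ be as above. There is a sequence
$(T(t))_{t \geq 0}$ of nonnegative numbers such that, for all $n$,
$$ \mu_k(n) \leq (2B+2)^2 \sum_{0 \leq t \leq n} T(t) \, G(n-t). $$
If $k = 1$, then $T(t) = 0$ for all large $t$. If $k \geq 2$, then
$T(t) = O(\kappa^t)$ for some $\kappa < k$.
\label{count}
\end{theorem}

\begin{proof}
A {\it chain\/} of length $t$ is a sequence $u_0, u_1, \ldots, u_t$ of factors,
none exceptional, such that $r(u_0) \geq k+1$ and each $u_{i+1}$ is a faithful
extension of $u_i$. Let $f(t)$ be the largest number of chains of length $t$ with
a common first term. Lemma~\ref{fewer} gives $f(t) \leq k^t$. If $k^B$ chains of
length $B$ had the same first term, they would form a full tree, so
Lemma~\ref{tree} gives $f(B) \leq k^B - 1$. Every term of a chain has
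$r \geq k+1$, and so $f(t+t') \leq f(t) f(t')$. Consequently, if $k=1$, then
$f(t) = 0$ for $t \geq B$. If $k \geq 2$, then $f(t) = O(\lambda^t)$, where
$\lambda = (k^B-1)^{1/B} < k$.

Let $w \in L_n$ have $r(w) \geq k+1$. Let $v$ be its longest exceptional suffix,
and put $t = n - |v|$. We build $w$ from $v$ by adding $t$ letters on the left,
one at a time. All the words obtained after $v$ have $r \geq k+1$, and none is
exceptional.

Call a step a {\it break\/} if it is the first step or is not faithful. Let $D$
be the number of words of length at most $B$ over the alphabet. An unfaithful step
makes the nonempty set $F$ strictly smaller, so there are at most $D$ breaks. Each
break can be made in at most $\sigma$ ways, and the steps up to the next break
form a chain. Hence, for a given $v$ and a given $t \geq 1$, the number of possible
$w$ is at most
$$ T(t) = \sum_{1 \leq d \leq D} \sigma^d
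\sum_{t_1 + \cdots + t_d = t-d} f(t_1) \cdots f(t_d). $$
Put $T(0) = 1$. Summing over the exceptional words $v$ gives the stated inequality.

If $k = 1$, then $T(t) = 0$ for $t > DB$. If $k \geq 2$, then
$T(t) = O(t^D \lambda^t)$, and any $\kappa$ with $\lambda < \kappa < k$ will do.
\end{proof}

The case $k = 1$ shows that below growth rate $2$, the bound of Lemma~\ref{upper}
cannot be far from the truth.

\begin{corollary}
If $\alpha < 2$, then there is a constant $C$, depending on $\bf x$, such that for
all $n$ we have
$$ g(n+1) - 1 \ \leq \ s(n) \ \leq \
C \max \{ g(m) \ : \ m \geq 1 \text{ and } |m-n| \leq C \}. $$
\label{below}
\end{corollary}

\begin{proof}
The first inequality is Lemma~\ref{upper}. The second follows from
Theorem~\ref{count}, since $s(n) \leq \sigma \mu_1(n)$ by (\ref{diff}).
\end{proof}

Theorem~\ref{examples} shows that the hypothesis $\alpha < 2$ cannot be weakened
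to $\alpha \leq 2$.

\section{Exponential complexity}

We now apply Theorem~\ref{count} with $k = \lfloor \alpha \rfloor$.

\begin{theorem}
Suppose $\limsup_{n \rightarrow \infty} g(n)^{1/n} < \alpha$. Then $\alpha$ is an
integer $k \geq 2$, and $\rho(n) \sim ck^n$ for some $c \geq 1$.
\label{expo}
\end{theorem}

\begin{proof}
Since $g(n) \geq 1$, we have $\alpha > 1$. Put $k = \lfloor \alpha \rfloor$.
Choose $\gamma < \alpha$ larger than $\limsup g(n)^{1/n}$ and, if $k \geq 2$, also
larger than $\kappa$. Theorem~\ref{count} gives $\mu_k(n) = O(\gamma^n)$. Summing
$r(w)$ over $w \in L_n$, we get
\begin{equation}
\rho(n+1) \leq k \rho(n) + \sigma \mu_k(n).
\label{step}
\end{equation}
So $\rho(n) = O(n \max(k,\gamma)^n)$, and hence $\alpha \leq \max(k, \gamma)$. As
$\gamma < \alpha$, this forces $\alpha = k$, and so $k \geq 2$.

Now $\gamma < k$, so the series $\sum_i \mu_k(i) k^{-i-1}$ converges. By
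(\ref{step}), the sequence
$$ \frac{\rho(n)}{k^n} - \sigma \sum_{0 \leq i < n} \frac{\mu_k(i)}{k^{i+1}} $$
is nonincreasing, and it is bounded below. Therefore $\rho(n)/k^n$ converges. The
limit is at least $1$, because $\rho(n) \geq \alpha^n$.
\end{proof}

\begin{corollary}
If $g$ is bounded, then either $\rho(n) = O(n)$, or $\rho(n) \sim ck^n$ for an
integer $k \geq 2$ and some $c \geq 1$. Conversely, if $\rho(n) = O(n)$, then $g$
is bounded.
\label{bounded}
\end{corollary}

\begin{proof}
Suppose $g$ is bounded. If $\alpha < 2$, then $s$ is bounded by
Corollary~\ref{below}. If $\alpha \geq 2$, then Theorem~\ref{expo} applies.

For the converse we argue as in \cite{GSS}. Cassaigne \cite{Ca96} proved that
$\rho(n) = O(n)$ implies that $s$ is bounded, and then Lemma~\ref{upper} applies.
\end{proof}

\begin{remark}
The first conclusion of Corollary~\ref{bounded} holds, in particular, in each of
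the following situations.
\begin{itemize}
\item The novel occurrences of each length form a bounded number of blocks. It was
shown in \cite{GSS} that linear complexity implies this. We now see that the
converse holds for all words with $\alpha < 2$.
\item For each $n$, some factor of length $\rho(n) + n + O(1)$ contains all of
$L_n$. In such a factor only $O(1)$ positions repeat an earlier length-$n$ word,
and cutting there gives an $n$-grouping with $O(1)$ members.
\end{itemize}
\end{remark}

\section{Linear complexity}

For words of linear complexity, Lemma~\ref{upper} turns out to be an equality for
almost all $n$. The proof has to deal with periodic factors, so we begin with
these.

A word $w$ has {\it period\/} $q \geq 1$ if $w[i] = w[i+q]$ whenever both sides are
defined. By the theorem of Fine and Wilf \cite{FW}, a word of length at least
$q+q'$ with periods $q$ and $q'$ also has period $\gcd(q,q')$. We use it in the
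following form.
\begin{itemize}
\itemindent 10pt
\item[($*$)] Suppose two factors of a word, with periods $q$ and $q'$, overlap in
at least $q+q'$ positions. Then their union has period $\gcd(q,q')$.
\end{itemize}
Indeed, the overlap has this period, and it contains a complete period of each of
the two factors.

Fix $t \geq 1$. We say a word is {\it $t$-periodic\/} if it has a period
$q \leq t$. A {\it run\/} is a word $u$ with a period $q \leq t$ for which there
are letters $a,b$ such that $aub \in L$ and neither $au$ nor $ub$ has period $q$.
Call an integer $n$ {\it clear\/} if
\begin{itemize}
\itemindent 10pt
\item[(a)] no run has length in $[n-2t, n+t]$; and
\item[(b)] every bispecial factor of length $n$ is $t$-periodic.
\end{itemize}

\begin{lemma}
Suppose $s(n) \leq M$ for all $n$. Then, for fixed $t$, the number of
$n \in [N,2N)$ that are not clear is at most
$$ \frac{M(M+1)}{t+1} N + O(1). $$
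\label{density}
\end{lemma}

\begin{proof}
We may assume that $N$ is large compared with $t$. By Lemma~\ref{upper} there is a
$(3N+2)$-grouping with at most $M+1$ members, and their total length is $O(N)$.
Every run $u$ with $N/2 \leq |u| \leq 3N$ occurs in this grouping together with its
letters $a$ and $b$. By ($*$), two different such occurrences of runs in the same
member overlap in fewer than $2t$ positions. So there are $O(1)$ such runs, and (a)
fails for only $O(1)$ values $n \in [N,2N)$.

It remains to count the $n$ that satisfy (a) but not (b). We show that an interval
$[m, m+t]$ with $m \geq N$ contains at most $M(M+1)$ of them. For each such $n$,
choose a bispecial factor of length $n$ that is not $t$-periodic. Its length-$m$
prefix is left special, and its length-$m$ suffix is right special. By
(\ref{diff}), at most $M+1$ factors of length $m$ are left special, and at most $M$
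are right special.

Suppose there are more than $M(M+1)$ chosen words. Then two of them, say $w$ of
length $m+i$ and $w'$ of length $m+j$ with $i<j$, have the same prefix $P$ and the
same suffix $Q$ of length $m$. Hence
$$ P[i+e] = Q[e] = P[j+e] \quad \text{for } 0 \leq e < m-j. $$
So $w[i..m-1]$ has period $q = j-i \leq t$. This word is obtained from $w$ by
deleting $i \leq t$ letters at each end. Extend it inside $w$, in both directions,
for as long as the period $q$ persists, and call the result $u$.

Since $w$ is not $t$-periodic, the period is broken inside $w$ on at least one side
of $u$. If $u$ reaches the other end of $w$, then $w$ has two extensions at that
end, and one of them breaks the period. In either case $u$ is a run with
$|w| - 2t \leq |u| \leq |w|$. This contradicts (a) for $n = |w|$.
\end{proof}

\begin{theorem}
Suppose $\rho(n) = O(n)$ and $\bf x$ is not ultimately periodic. Then for all $n$
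outside a set of density $0$ we have
$$ g(n+1) = \begin{cases}
s(n), & \text{if $\bf x$ is recurrent;} \\
s(n)+1, & \text{otherwise.}
\end{cases} $$
\label{linear}
\end{theorem}

\begin{proof}
The upper bounds are Lemma~\ref{upper}. By \cite{Ca96}, $s$ is bounded. Since $t$
can be taken arbitrarily large in Lemma~\ref{density}, it suffices to prove the
lower bounds, for each fixed $t$, at all large clear $n$. We take $n \geq 2t$ so
large that the length-$n$ prefix of $\bf x$ is not $t$-periodic. If $\bf x$ is not
recurrent, we also take $n$ so large that this prefix occurs only once, and so has
$\ell = 0$.

Fix an $(n+1)$-grouping, and let $\beta(w)$ be the number of its members that begin
with $w \in L_n$. We bound the sum of the $\beta(w)$ in two parts.

First, suppose $w$ is not $t$-periodic. Then $w$ is not bispecial, so $r(w) = 1$ or
$\ell(w) \leq 1$. By Lemma~\ref{balance} we get $\beta(w) \geq r(w)-1$, and even
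$\beta(w) \geq r(w)$ if $\ell(w) = 0$.

Second, suppose $w$ has least period $q \leq t$. Call $wb \in L$ an {\it exit\/} if
it does not have period $q$. The word $w$ has at least $r(w)-1$ exits. An exit $wb$
occurs in some member $h$. Extend this occurrence of $w$ to the left inside $h$ for
as long as the period $q$ persists, and call the result $u$. Then $|u| \leq n+q$,
since otherwise $h$ would contain a factor of length $n+1$ twice. As $n$ is clear,
$u$ is not a run. So $u$ is a prefix of $h$, and $h$ begins with a $t$-periodic word
of length $n$.

Different exits give different members $h$. Otherwise we would have two prefixes
$u$ and $u'$ of the same member, with $2t \leq |u| < |u'|$ and with periods
$q, q' \leq t$. By ($*$) the word $u'$ would have period $q$, and hence so would its
prefix $ub$, which is false. Therefore
$$ \sum_w \beta(w) \geq \sum_w (r(w)-1), $$
where both sums are over the $t$-periodic words $w \in L_n$.

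Adding the two parts and using (\ref{diff}), we see that the grouping has at least
$s(n)$ members. If $\bf x$ is not recurrent, the prefix of $\bf x$ contributes one
more.
\end{proof}

\begin{corollary}
If $\alpha < 2$ and $g(n) \leq C$ for all large $n$, then $\rho(n) \leq Cn + o(n)$.
\end{corollary}

\begin{proof}
We may assume that $\bf x$ is not ultimately periodic. The function $s$ is bounded
by Corollary~\ref{below}, and it is at most $C$ outside a set of density $0$ by
Theorem~\ref{linear}.
\end{proof}

The constant cannot be improved. For each integer $C \geq 1$ there are recurrent
words with $\rho(n) = Cn+1$, such as the Arnoux--Rauzy words on $C+1$ letters, and
Lemma~\ref{upper} shows that these have $g(n) \leq C$.

\section{Grouped factors}

When $g(n) = 1$, the set of density $0$ in Theorem~\ref{linear} can be replaced by
a finite set. This is the last ingredient of the main theorem.

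\begin{proof}[Proof of Theorem~\ref{main}]
The converse statement follows from Lemma~\ref{upper}. So suppose $g(n) = 1$ for
all large $n$. If $\alpha \geq 2$, then (c) holds by Theorem~\ref{expo}. We may
therefore assume that $\alpha < 2$ and that $\bf x$ is not ultimately periodic.
By Corollary~\ref{below} we have $\rho(n) = O(n)$. Since $s(n) \geq 1$,
Theorem~\ref{linear} shows that $\bf x$ is recurrent and that $s(n) = 1$ outside a
set of density $0$.

If (b) fails, there are infinitely many $n$ with $s(n) = 1$ and $s(n+1) \geq 2$.
Take a large such $n$. By (\ref{diff}) and recurrence, there is exactly one right
special factor $w$ of length $n$, it has $r(w) = 2$, and there is exactly one left
special factor of length $n$. Every right special factor of length $n+1$ ends with
$w$, and so has $r = 2$. Hence there are distinct letters $a, b$ such that $aw$ and
$bw$ are both right special. In particular, the left special factor of length $n$
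is $w$.

By Lemma~\ref{balance}, at most one of $aw$ and $bw$ has $r > \ell$. So one of
them, say $aw$, is left special. Then its length-$n$ prefix is left special too,
and so equals $w$. This forces $w = a^n$.

Some letter $a$ arises in this way for infinitely many $n$, and we keep only those
$n$. Then all powers of $a$ are factors. All of them are right special, because
$\bf x$ is not ultimately periodic.

Now take two occurrences of $ba^n$ that are followed by different letters. By
recurrence, we may assume that both start at positions at least $n$. A length-$n$
factor containing $b$ differs from $a^n$, so it is not left special, and it
determines the letter before it. Applying this $n$ times, we see that the two
occurrences are preceded by the same word $v$ of length $n$. So $vba^n$ is right
special.

For $n+1 \leq m \leq 2n+1$, the length-$m$ suffix of $vba^n$ and the word $a^m$ are
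two different right special factors. Hence $s(m) \geq 2$ throughout this range, for
infinitely many $n$. This is impossible, since $s(m) = 1$ outside a set of
density $0$.
\end{proof}

Over two letters the theorem is a complete characterization.

\begin{corollary}
A binary word $\bf x$ satisfies $g(n) = 1$ for all large $n$ if and only if one of
the following holds:
\begin{itemize}
\item $\bf x$ is ultimately periodic;
\item $\bf x$ is recurrent, and $\rho(n) = n+c$ for a constant $c$ and all large
$n$;
\item every binary word is a factor of $\bf x$.
\end{itemize}
\end{corollary}

\begin{proof}
In case (c) of Theorem~\ref{main} we must have $k = 2$. Then $\rho(n) \geq 2^n$, so
every binary word occurs. Conversely, if every binary word occurs, then so does a
de Bruijn word of each order.
\end{proof}

\begin{remark}
Over larger alphabets, case (c) of Theorem~\ref{main} determines the order of
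growth but does not describe the words themselves. By Theorem~\ref{examples}, every
integer $k \geq 2$ occurs together with every integer $c \geq 1$. We have not
determined which other values of $c$ are possible.
\end{remark}

\begin{thebibliography}{9}

\bibitem{Be}
J. Berstel.
Recent results on extensions of Sturmian words.
{\it Internat. J. Algebra Comput.} {\bf 12} (2002), 371--385.

\bibitem{dB}
N. G. de Bruijn.
A combinatorial problem.
{\it Nederl. Akad. Wetensch. Proc.} {\bf 49} (1946), 758--764.

\bibitem{Ca96}
J. Cassaigne.
Special factors of sequences with linear subword complexity.
In {\it Developments in Language Theory II}, World Scientific, 1996, pp.~25--34.

\bibitem{Ca97}
J. Cassaigne.
Sequences with grouped factors.
In {\it Developments in Language Theory III} (1997), Aristotle University of
Thessaloniki, pp.~211--222.

\bibitem{FW}
N. J. Fine and H. S. Wilf.
Uniqueness theorems for periodic functions.
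{\it Proc. Amer. Math. Soc.} {\bf 16} (1965), 109--114.

\bibitem{GSS}
D. Go\v{c}, L. Schaeffer, and J. Shallit.
Subword complexity and $k$-synchronization.
Preprint, 2012, arXiv:1206.5352.

\bibitem{MH}
M. Morse and G. A. Hedlund.
Symbolic dynamics.
{\it Amer. J. Math.} {\bf 60} (1938), 815--866.

\bibitem{SA}
S. Schmidt and J. N. Alanko.
Eulertigs: minimum plain text representation of $k$-mer sets without repetitions
in linear time.
{\it Algorithms Mol. Biol.} {\bf 18} (2023), Article 5.

\end{thebibliography}

\end{document}
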